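\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,color,framed}
\definecolor{shadecolor}{gray}{0.85}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vno}{\varnothing}
\newcommand{\tri}{\vartriangle}
\newcommand{\cn}{\leftrightarrow}
\newcommand{\db}{\Leftrightarrow}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{A short proof of the diagrammatic bounds\\ on the Ising lace-expansion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2007, Sakai claimed that the $0^\text{th}$-order coefficient of the Ising lace expansion is at most the cube of the two-point function. The proof turned out to be flawed, and he later replaced the cube by an infinite series of diagrams, derived from a second lace expansion.

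In this paper, we prove the original inequality, and hence the later one, with a single involution. We explore the cluster of one source while keeping some path between the sources uninspected, and then switch along that path. The same involution improves the second of Sakai's four bounds. For the remaining two, which involve a pair of currents, we give a short form of his argument. One of them is recovered with a better constant. The other is obtained with an additional family of diagrams, which the earlier argument appears to need as well and which does not change the $x$-space decay.
\end{abstract}

\tableofcontents

\section{Background}
The random-current representation \cite{a82,ghs70} expresses correlations of the ferromagnetic Ising model through connections in a random multigraph. Sakai \cite{s07} used it to derive a lace expansion for the two-point function $G$. Like those for self-avoiding walk \cite{bs85} and percolation \cite{hs90}, this expansion leads to Gaussian asymptotics in high dimensions, provided that its coefficients are bounded by suitable diagrams. Another expansion is derived in \cite{ks25}, and another route to mean-field behavior is developed in \cite{dmps26}.

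For percolation, the diagrams come from the BK inequality. Its substitute in \cite{s07} was a bijection that switches several disjoint paths at once. It was meant to give
\begin{align}\label{eq:cube}
\pi^{(0)}(x)\le G(x)^3
\end{align}
for the $0^\text{th}$-order coefficient. As explained in \cite[Section~2.5]{s22}, the bijection fails, because the rule that selects the paths may select different ones after the switch. The main theorem of \cite{s22}, Theorem~3.1 there, therefore replaces $G(x)^3$ by a larger series of diagrams. Its proof removes the earliest odd path from the current and performs a lace expansion along it. Three companion theorems treat the variants of $\pi^{(0)}$ that occur at higher orders. We know of no other proof of these bounds.

In this paper, we show that \eqref{eq:cube} is true. The proof, in Section~\ref{ss:pf1}, needs no lace, no earliest path and no series. It also gives the single-current companion in closed form. For the two companions with a pair of currents, we keep Sakai's idea of a lace along a path, but remove the path one unit of current at a time. This eliminates the even bonds next to the path and all the bookkeeping attached to them.

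Our results imply Theorems~3.1, 3.2 and 3.3 of \cite{s22} as stated. We do \emph{not} obtain the last companion, \cite[Theorem~3.5]{s22}, in its printed form. Our bound has one more term, which covers a case that the proof in \cite{s22} seems to omit (see Section~\ref{ss:higher}). We do recover the estimate that \cite{s22} deduces from that theorem.

The idea of adding a current and counting subgraphs of the sum goes back to \cite{ghs70}, and it was first aimed at \eqref{eq:cube} in \cite{s07}. That one may alter the edges an exploration has not inspected is the principle behind the decision-tree inequalities for percolation in \cite{g24}. What we add is the rule for choosing the edges to inspect. The walk in Section~\ref{ss:pf3} is a version of the backbone, with its chain rule \cite{a82,af86}. Conditioning on clusters is used as in \cite{ag83}, and chains of bubbles come from \cite{s07}.

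Section~\ref{s:def} fixes the notation and recalls the bounds of \cite{s22}. We state the results in Section~\ref{s:main} and prove them in Section~\ref{s:proofs}. Section~\ref{s:appl} derives the $x$-space decay for the spread-out model.

\section{Definition}\label{s:def}
\subsection{The Ising model}
Let $J:\Zd\to[0,\infty)$ satisfy $J(x)=J(-x)$ and $J(o)=0$. Fix $\beta\ge0$ and a finite set $\Lambda\subset\Zd$ containing the origin $o$, and let $\B_\Lambda$ be the set of bonds $\{u,v\}\subset\Lambda$ with $J(v-u)>0$. A \emph{coupling} is a vector $K=(K_b)_{b\in\B_\Lambda}$ with $0\le K_{\{u,v\}}\le\beta J(v-u)$. The largest coupling is denoted by $K_\Lambda$. For $C\subset\Lambda$, we obtain $K\setminus C$ from $K$ by setting $K_b=0$ on the bonds that meet $C$.

Let $G_K(u,v)$ be the expectation of $\varphi_u\varphi_v$ when $\varphi\in\{\pm1\}^\Lambda$ has weight $\exp\sum_{\{s,t\}}K_{\{s,t\}}\varphi_s\varphi_t$. By Griffiths' inequalities \cite{g67}, $G_K$ is nonnegative and nondecreasing in $K$. Hence $G(x)=\lim_{\Lambda\uparrow\Zd}G_{K_\Lambda}(o,x)$ exists, and $G_K(u,v)\le G(v-u)$ for every coupling. We write $\delta$ for the indicator of $o$ and $*$ for convolution, and we set $\tau=\tanh(\beta J)$ and $\tilde G=\tau*G$.

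\subsection{The random-current representation}
A current $n$ assigns a nonnegative integer to each bond. Its source set $\partial n$ consists of the vertices $v$ for which $\sum_{b\ni v}n_b$ is odd. Let
\begin{align}
w_K(n)=\prod_b\frac{K_b^{n_b}}{n_b!},\qquad Z_K=\sum_{\partial n=\vno}w_K(n),\qquad
\mu_K^S(n)=\frac{w_K(n)}{Z_K}\,\ind{\partial n=S}.
\end{align}
The random-current representation \cite{a82} says that $\mu_K^{u\tri v}$ has total mass $G_K(u,v)$, where $u\tri v=\{u\}\triangle\{v\}$. For pairs $(n,n')$ of currents, we use $\mu_K^{S,S'}=\mu_K^S\otimes\mu_K^{S'}$ and the probability measure $\mP_{K,K'}=\mu_K^\vno\otimes\mu_{K'}^\vno$.

We write $u\cn v$ if $u=v$ or a path of bonds with positive current joins $u$ to $v$. We write $u\db v$ if $u=v$ or there are two bond-disjoint such paths. Unless a current is named, connections and clusters refer to the sum of the currents under consideration.

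If $\partial n=o\tri x\ne\vno$, then $n$ is odd on some bond $\{o,y\}$. The odd values on that bond weigh $\tau(y)$ times as much as the even ones, so
\begin{align}\label{eq:tildeG}
G(x)\le\tilde G(x)\qquad(x\ne o).
\end{align}
We need this only for the comparison with \cite{s22}.

Let $\cC$ be the cluster of a fixed vertex. On $\{\cC=C\}$, no current crosses the boundary of $C$, so the weights and the source constraints split. If $C$ avoids $S\cup S'$ and the event $E$ depends only on bonds not meeting $C$, it follows that
\begin{align}\label{eq:markov}
\mu_K^S\otimes\mu_{K'}^{S'}(\cC=C,\,E)=\mP_{K,K'}(\cC=C)\;\mu_{K\setminus C}^S\otimes\mu_{K'\setminus C}^{S'}(E).
\end{align}
The choice $K'=0$ gives the same statement for a single current.

\subsection{The source-switching technique}
Let $H_N$ be the multigraph with $N_b$ labeled edges on each bond $b$. We identify it with its edge set and read each subset as a current. Since $w_K(n)w_K(N-n)=w_K(N)\prod_b\binom{N_b}{n_b}$, we have
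\begin{align}\label{eq:count}
\mu_K^{S,S'}(E)=\sum_{\partial N=S\triangle S'}\frac{w_K(N)}{Z_K^2}\;
\#\big\{R\subset H_N:\partial R=S,\ (R,H_N\setminus R)\in E\big\}.
\end{align}
If $u\cn v$ in $N$, then the symmetric difference with a fixed path of $H_N$ from $u$ to $v$ changes $\partial R$ by $u\tri v$. This is the source switching of \cite{ghs70}. It gives
\begin{align}\label{eq:sst}
\mP_{K,K}(u\cn v)=G_K(u,v)^2,\qquad
\mu_K^{u\tri v,\vno}(u\cn w)=G_K(u,w)\,G_K(w,v).
\end{align}
The next lemma is not needed for \eqref{eq:cube}. It is a special case of \cite[Proposition~A.3]{ad21}, and we include a proof.

\begin{shaded}
\begin{lmm}\label{lmm:tri}
Let $\Delta(u,v,w)=G(u-v)\,G(v-w)\,G(w-u)$. Then, for every coupling $K$,
\begin{align}
\mP_{K,K}(u\cn v\cn w)\le2\Delta(u,v,w).
\end{align}
\end{lmm}
\end{shaded}

\begin{proof}
Let $\cC$ be the cluster of $w$, and put $\bar g=G_K(u,v)$ and $g=G_{K\setminus\cC}(u,v)\ind{u,v\notin\cC}\le\bar g$. Write $\mE$ for the expectation under $\mP_{K,K}$. By \eqref{eq:markov} and \eqref{eq:sst},
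\begin{align}\label{eq:Eg}
\mE[\bar g-g]=\mu_K^{u\tri v,\vno}(u\cn w)\le G(w-u)\,G(v-w).
\end{align}
By the same two identities, $\mP_{K,K}(u\cn v\cn w)=\mE[\bar g^2-g^2]\le2\bar g\,\mE[\bar g-g]$.
\end{proof}

\subsection{The building blocks and their known bounds}\label{ss:known}
From now on, $x\ne o$. For $A\subset\Lambda$, say that $o\cn x$ \emph{through $A$} if $o\cn x$ and every path from $o$ to $x$ with positive current visits $A$. In \cite{s07,s22}, the control of all expansion coefficients is reduced to that of
\begin{align}
\pi^{(0)}(x)&=\mu_{K_\Lambda}^{o\tri x}(o\db x),\\
\tilde\pi_y^{(0)}(x)&=\mu_{K_\Lambda}^{o\tri x}(o\db x,\ o\cn y),\\
\Theta'_{o,x;A}&=\mu_{K_\Lambda}^{o\tri x}\otimes\mu_{K_\Lambda\setminus A}^\vno(o\db x,\ o\cn x\text{ through }A),\\
\Theta''_{o,x,y;A}&=\mu_{K_\Lambda}^{o\tri x}\otimes\mu_{K_\Lambda\setminus A}^\vno(o\db x,\ o\cn x\text{ through }A,\ o\cn y).
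\end{align}
Theorems~3.1, 3.3, 3.2 and 3.5 of \cite{s22} state, respectively, that
\begin{align}
\pi^{(0)}(x)&\le2X^1_{o,x},\label{eq:S1}\\
\tilde\pi_y^{(0)}(x)&\le2\big(X^1_{o,x}\delta_{x,y}+\dot X^1_{o,x;y}+\ddot X^1_{o,x;y}\big),\label{eq:S2}\\
\Theta'_{o,x;A}&\le2\sum_{a\in A}\big(X^\infty_{o,x}\delta_{x,a}+\dot X^\infty_{o,x;a}\big),\label{eq:S3}\\
\Theta''_{o,x,y;A}&\le\sum_{a\in A}\Big(W_{x;a,y}+\sum_{y'}W_{x;y',a}\,\tilde\psi(y-y')\Big).\label{eq:S4}
\end{align}
Here we abbreviate $\tilde\psi=\sum_{j\ge0}(\tilde G^2)^{*j}$ and $W_{x;a,y}=2(\ddot X^\infty_{o,x;y}\delta_{a,x}+\dddot X^\infty_{o,x;a,y})$. Each $X$ is an infinite series of nonnegative diagrams. We describe the series with superscript $\infty$ in Section~\ref{s:main}. Of the others we need only the first terms:
\begin{align}\label{eq:first}
X^1_{o,x}\ge\tilde G(x)^3,\qquad 2\ddot X^1_{o,x;y}\ge\tilde G(x)\,T(o,x,y),
\end{align}
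where
\begin{align}
T(u,v,w)=\sum_z&G(z-u)\,G(z-v)\,G(z-w)\Big(G(z-u)\,G(v-w)\nonumber\\
&+G(z-v)\,G(u-w)+G(z-w)\,G(u-v)\Big).
\end{align}
The three summands, taken at $z=u,v,w$ respectively, each equal $\Delta(u,v,w)$. Adding the last two at $z=u$ when $v,w\ne u$, we get
\begin{align}\label{eq:Tlow}
T(u,v,w)\ge3\Delta(u,v,w)+2G(v-u)^2G(w-u)^2\,\ind{v,w\ne u}.
\end{align}

\section{Main results}\label{s:main}
\subsection{Result for the $0^\text{th}$-order expansion coefficient}
\begin{shaded}
\begin{thm}\label{thm:1}
For every $\beta\ge0$, every finite $\Lambda$ and every $x\ne o$,
\begin{align}
\pi^{(0)}(x)\le G_{K_\Lambda}(o,x)^3\le G(x)^3.
\end{align}
\end{thm}
\end{shaded}

By \eqref{eq:tildeG} and \eqref{eq:first}, this implies \eqref{eq:S1}, even without the factor 2. The first inequality holds on any finite graph.

\subsection{Results for the $1^\text{st}$-order expansion coefficient}
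\begin{shaded}
\begin{thm}\label{thm:2}
For $x\ne o$ and $y\in\Lambda$,
\begin{align}
\tilde\pi_y^{(0)}(x)\le3\,G(x)^2\,G(y)\,G(x-y).
\end{align}
\end{thm}
\end{shaded}

By \eqref{eq:tildeG} and \eqref{eq:Tlow}, the right-hand side is at most $\tilde G(x)T(o,x,y)$. Hence \eqref{eq:S2} follows from \eqref{eq:first}.

For two currents we need diagrams. Let
\begin{gather}
\psi=\sum_{j\ge0}(G^2-\delta)^{*j}=\delta+(G^2-\delta)*\psi,\label{eq:psi}\\
\Phi(u,v,w)=\sum_{u',v',w'}\psi(u-u')\,\psi(v-v')\,\psi(w-w')\,T(u',v',w').
\end{gather}
These sums are allowed to be infinite. A \emph{lace} with $N\ge1$ arcs is a sequence of vertices
\begin{align}\label{eq:lace}
(p_0,\dots,p_{2N-1})=(y_1,\ y_2,z_1,\ y_3,z_2,\ \dots,\ y_N,z_{N-1},\ z_N)
\end{align}
such that $y_1=o$, $z_N=x\ne y_N$ and $p_{i-1}\ne p_i$ for all $i$. Its diagram is the product of the $2N-1$ \emph{lines} $G(p_i-p_{i-1})$ and the $N$ \emph{arcs} $\psi(z_j-y_j)$. A vertex $a$ can be marked in two ways.
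\begin{itemize}
\item On line $i$: replace that line by $G(a-p_{i-1})\,G(p_i-a)\,\ind{a\ne p_i\text{ or }i=2N-1}$.
\item On arc $j$: replace that arc by $\Phi(y_j,z_j,a)$.
\end{itemize}
Let $Y_{x;a}$ be the sum of the diagrams with $a$ on a line, over all $N$, all laces and all choices of the line.

\begin{shaded}
\begin{thm}\label{thm:3}
For $x\ne o$ and $A\subset\Lambda$,
\begin{align}
\Theta'_{o,x;A}\le\sum_{a\in A}Y_{x;a}.
\end{align}
\end{thm}
\end{shaded}

The series $X^\infty$ of \cite{s22} runs over the same sequences \eqref{eq:lace}, without the distinctness constraints. With $z_0=o$, its terms are the products of the blocks
\begin{align*}
U^\infty(z_{j-1},y_j;z_j,y_{j+1})&\ge\tilde G(y_{j+1}-z_{j-1})\,G(z_j-y_{j+1})\,\tilde\psi(z_j-y_j)\qquad(j<N),\\
V^\infty(z_{N-1},y_N;x)&=\tilde G(x-z_{N-1})\,(\tilde\psi-\delta)(x-y_N).
\end{align*}
In $\dot X^\infty$, one line is replaced by $G(a-p_{i-1})\tilde G(p_i-a)$. By \eqref{eq:tildeG}, $\psi\le\tilde\psi$ and $Y_{x;a}\le X^\infty_{o,x}\delta_{x,a}+\dot X^\infty_{o,x;a}$ term by term, where the first summand accounts for $a=x$ on the last line. Thus Theorem~\ref{thm:3} implies \eqref{eq:S3}, again without the factor 2.

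\subsection{Result for the higher-order expansion coefficients}\label{ss:higher}
Define $Y^{\rm arc}_{x;a,y}$ like $Y_{x;a}$, but with $a$ on a line and $y$ on an arc. Define $Y^{\rm line}_{x;a,y}$ with $a$ and $y$ on two lines whose indices have opposite parity. The latter requires $N\ge2$.

\begin{shaded}
\begin{thm}\label{thm:4}
For $x\ne o$, $y\in\Lambda$ and $A\subset\Lambda$,
\begin{align}
\Theta''_{o,x,y;A}\le\sum_{a\in A}\Big(Y^{\rm arc}_{x;a,y}+\sum_{y'}\big(Y^{\rm arc}_{x;y',a}+Y^{\rm line}_{x;y',a}\big)\,\psi(y-y')\Big).
\end{align}
\end{thm}
\end{shaded}

The series $\ddot X^\infty$ and $\dddot X^\infty$ arise from $X^\infty$ and $\dot X^\infty$ when one arc is replaced by a kernel that dominates $\Phi$, with a factor $\frac12$ if it is the last arc. Therefore $Y^{\rm arc}\le W$ term by term, and Theorem~\ref{thm:4} gives \eqref{eq:S4} up to the additional term $Y^{\rm line}$.

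\paragraph{Remark.}
When $y$ is attached to the path rather than to an arc, the argument in \cite[Section~4.4]{s22} places $a\in A$ on an arc. However, it may happen that no arc meets $A$. Let the first current be the path $o,a_1,u,a_2,z,a_3,x$, and let $A=\{a_1,a_2,a_3\}$ and $y=a_1$. Let the second current consist of two disjoint cycles, which meet the path exactly in $\{o,z\}$ and in $\{u,x\}$. This configuration contributes to $\Theta''$, although both arcs avoid $A$. The term $Y^{\rm line}$ covers such configurations. We do not claim that \eqref{eq:S4} is false, but we have not been able to remove this term. Corollary~\ref{cor:so} shows that it does not affect the decay.

\section{Proofs of the main results}\label{s:proofs}
\subsection{Proof of Theorem~\ref{thm:1}}\label{ss:pf1}
\begin{shaded}
\begin{lmm}\label{lmm:key}
Let $H$ be a finite multigraph in which the vertices $o\ne x$ are connected. There is an involution $R\mapsto R^*$ on the subsets of $H$ with the following properties.
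\begin{enumerate}
\item[(i)] $\partial R^*=\partial R\,\triangle\,\{o,x\}$.
\item[(ii)] If $R$ contains two edge-disjoint paths from $o$ to $x$, then $o\cn x$ in $R^*$.
\end{enumerate}
\end{lmm}
\end{shaded}

\begin{proof}
Fix an order on the edges. Given $R$, we grow a set $F$ of inspected edges, starting from $F=\vno$. At each stage, let $C$ be the cluster of $o$ in $R\cap F$. Call an edge $e\notin F$ \emph{eligible} if
\begin{center}
$e$ has an endpoint in $C$, and $o\cn x$ in $H\setminus(F\cup\{e\})$.
\end{center}
Add the first eligible edge to $F$, and repeat until there is none. From now on, $F$ and $C$ denote the final sets. By construction, $o\cn x$ in $H\setminus F$, and every edge of $R\cap F$ has both endpoints in $C$.

Choose a self-avoiding path $\gamma\subset H\setminus F$ from $o$ to $x$ by a rule that depends only on $F$, and set $R^*=R\,\triangle\,\gamma$. Then (i) holds. Since $R^*$ and $R$ agree on $F$, the exploration of $R^*$ makes the same steps as that of $R$. It ends with the same $F$ and the same $\gamma$, so $R^{**}=R$.

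For (ii), it suffices to show that $x\in C$, because $R\cap F\subset R^*$. Suppose that $x\notin C$, and let $e$ be the last edge of $\gamma$ with an endpoint in $C$. One of the two disjoint paths in $R$ avoids $e$. Follow it from $x$ until it first meets $C$. Call this part $\eta$, and call its last edge $f$. Each edge of $\eta$ lies in $R$ and has an endpoint outside $C$, so $\eta$ avoids $F$.

The edge $f$ has an endpoint in $C$ but is not eligible. It therefore lies on every path from $o$ to $x$ in $H\setminus F$, and in particular on $\gamma$, where it precedes $e$. Following $\gamma$ from $o$ to $f$, and then $\eta$ back to $x$, we connect $o$ to $x$ in $H\setminus(F\cup\{e\})$. Hence $e$ is eligible, a contradiction.
\end{proof}

Let $K=K_\Lambda$, and apply the lemma to each $H_N$ in \eqref{eq:count} with $\partial N=\{o,x\}$. For every event $E$ that depends only on $n+n'$, we obtain
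\begin{align}\label{eq:key}
\mu_K^{o\tri x,\vno}(o\db x\text{ in }n,\ E)\le\mu_K^{\vno,o\tri x}(o\cn x\text{ in }n,\ E).
\end{align}
Take for $E$ the sure event. Then, by \eqref{eq:sst},
\begin{align}
\pi^{(0)}(x)\le G_K(o,x)\,\mu_K^\vno(o\cn x)\le G_K(o,x)\,\mP_{K,K}(o\cn x)=G_K(o,x)^3.
\end{align}
This proves Theorem~\ref{thm:1}.\qed

\subsection{Proof of Theorem~\ref{thm:2}}
Let $K=K_\Lambda$, and define $\cC,g,\bar g$ as in the proof of Lemma~\ref{lmm:tri}, with $(u,v,w)=(o,x,y)$. Let
\begin{align}
\bar q=\mu_K^\vno(o\cn x),\qquad q=\mu^\vno_{K\setminus\cC}(o\cn x)\,\ind{o,x\notin\cC}\le G(x)^2.
\end{align}
We use \eqref{eq:key} with $E=\{o\cn y\}=\{o\in\cC\}$. By \eqref{eq:markov}, its right-hand side equals $\bar g\bar q-\mE[gq]$. Therefore
\begin{align}
\tilde\pi_y^{(0)}(x)\le\bar g\,\mE[\bar q-q]+\mE[(\bar g-g)\,q].
\end{align}
Here $\mE[\bar q-q]=\mP_{K,K}(o\cn x\text{ in }n,\ o\cn y)\le2\Delta(o,x,y)$, by \eqref{eq:markov} and Lemma~\ref{lmm:tri}. The second term is at most $G(x)^2G(y)G(x-y)$, by \eqref{eq:Eg}. Adding the two gives the claim.\qed

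\subsection{Proof of Theorem~\ref{thm:3}}\label{ss:pf3}
The double connection in $\Theta'$ may use edges of the second current, which the path $\gamma$ of Lemma~\ref{lmm:key} cannot use. We therefore return to a lace along a path. The proof has three steps: we remove a walk, bound the connections in what remains, and read off the lace.

\paragraph{Step 1.}
Let $b_1,b_2,\dots$ be the bonds at a vertex $v$, in a fixed order, with $b_i=\{v,v_i\}$. Given $K$, define $K^{i,t}$ by changing $K_{b_1},\dots,K_{b_{i-1}}$ to $0$ and $K_{b_i}$ to $t$. If $n$ is positive on some bond at $v$, then
\begin{align}\label{eq:step}
w_K(n)=\sum_i\int_0^{K_{b_i}}w_{K^{i,t}}(n-1_{b_i})\,dt,
\end{align}
where a vector with a negative entry has weight zero. Indeed, only the first $i$ with $n_{b_i}>0$ contributes, and $\int_0^\kappa t^{r-1}dt/(r-1)!=\kappa^r/r!$.

We regard $(v,K)\to(v_i,K^{i,t})$ as a move of weight $dt$. Let $\rho_{v,x;K}$ be the resulting measure on sequences of moves that start from $(v,K)$ and stop at their first visit to $x$. Write $\omega$ for the walk, $K'$ for the final coupling, and $1_\omega$ for the current that counts the steps of $\omega$. If $\partial n=v\tri x$, then $n-1_{b_i}$ has sources $v_i\tri x$, so \eqref{eq:step} can be iterated until the walk reaches $x$. This gives $w_K(n)=\int w_{K'}(n-1_\omega)\,d\rho_{v,x;K}$, and hence
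\begin{align}\label{eq:peel}
\mu_K^{v\tri x}(E)=\int\frac{Z_{K'}}{Z_K}\;\mu_{K'}^\vno\big(\{k:1_\omega+k\in E\}\big)\,d\rho_{v,x;K}.
\end{align}
In particular, $\int Z_{K'}\,d\rho_{v,x;K}\le Z_K\,G(x-v)$. It follows that, for any vertices $q_0=o,q_1,\dots,q_r=x$,
\begin{align}\label{eq:chain}
\int\frac{Z_{K'}}{Z_K}\,\ind{\omega\text{ visits }q_0,\dots,q_r\text{ in this order}}\,d\rho_{o,x;K}\le\prod_{i=1}^rG(q_i-q_{i-1}).
\end{align}
To see this, cut $\omega$ at its first visit to $q_1$, then at its first visit to $q_2$ from that time on, and so forth (pieces of length zero are allowed). Integrate out the pieces, beginning with the last.

\paragraph{Step 2.}
Let $(k,m)$ have law $\mP=\mP_{K,K'}$, with arbitrary couplings $K,K'$. Conditioning on the clusters one at a time by \eqref{eq:markov}, we obtain, for vertex sets $S_1,\dots,S_r$,
\begin{align}\label{eq:bk}
&\mP(\text{each $S_j$ lies in one cluster, and these $r$ clusters are distinct})\nonumber\\
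&\qquad\le\prod_{j=1}^r\sup_{K,K'}\mP_{K,K'}(S_j\text{ lies in one cluster}).
\end{align}
The factors are controlled by the following lemma. Its second bound is needed only for Theorem~\ref{thm:4}.

\begin{shaded}
\begin{lmm}\label{lmm:arc}
For all couplings, $\mP(u\cn v)\le\psi(v-u)$ and $\mP(u\cn v\cn w)\le\Phi(u,v,w)$.
\end{lmm}
\end{shaded}

\begin{proof}
Let $D$ be the union of the cluster of $u$ in $k$ and the cluster of $u$ in $m$. Consider an increasing event whose larger probability, among the two single currents, is $p$, attained by $K$, say. The event holds for at least one of $k,m$ with probability at most $1-(1-p)^2$. This is at most its probability for the sum under $\mP_{K,K}$. By \eqref{eq:sst}, Lemma~\ref{lmm:tri} and \eqref{eq:Tlow}, we conclude that
\begin{align}\label{eq:D}
\mP(v\in D)\le G(v-u)^2,\qquad\mP(v,w\in D)\le T(u,v,w).
\end{align}
For the second bound with $v,w\ne u$, one of the two clusters contains both vertices with probability at most $2\Delta(u,v,w)$, and they contain one each with probability at most $2G(v-u)^2G(w-u)^2$. If $v$ or $w$ equals $u$, the second bound follows from the first.

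We prove both claims, in turn, by induction on the number of positive entries of $(K,K')$. They are trivial if there is no positive entry at $u$. Otherwise, delete from each current its own cluster of $u$. Given the two clusters, the residual pair has a law of the same type with fewer positive entries, and $u$ is isolated in it.

If $u\cn v$, follow a path from $v$ towards $u$ until it first meets $D$, at $v'$. Then $v'\cn v$ in the residual pair, and $v'\ne u$ unless $v=u$. By \eqref{eq:D}, the induction hypothesis and \eqref{eq:psi},
\[
\mP(u\cn v)\le\delta(v-u)+\sum_{v'\ne u}G(v'-u)^2\,\psi(v-v')=\psi(v-u).
\]
For the second claim, we may assume that $u,v,w$ are not all equal. Choose $v',w'\in D$ in the same way for $v$ and $w$. Either the residual clusters of $v$ and $w$ differ, or they coincide and $v'\ne u$. Using \eqref{eq:bk} in the first case and the induction hypothesis in the second, we bound $\mP(u\cn v\cn w)$ by
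\[
\sum_{v',w'}T(u,v',w')\,\psi(v-v')\,\psi(w-w')+\sum_{v'\ne u}G(v'-u)^2\,\Phi(v',v,w).
\]
By \eqref{eq:psi}, this equals $\Phi(u,v,w)$.
\end{proof}

\paragraph{Step 3.}
Apply \eqref{eq:peel} to the sourced current in $\Theta'$. The total current becomes $1_\omega+k+m$, where $(k,m)$ has law $\mP_{K',K_\Lambda\setminus A}$ given the moves. From now on, clusters are those of $k+m$. To each cluster that meets $\omega$, attach the interval between the first and the last time at which $\omega$ visits it.

Suppose that $o\db x$ in the total current. Then these intervals cover the real interval $[0,|\omega|]$. Indeed, if $[i-1,i]$ were not covered, then $\{\omega_{i-1},\omega_i\}$ would be the only bond with positive current leaving the union of the clusters of $\omega_0,\dots,\omega_{i-1}$, and this union would not contain $x$.

Take a minimal subcover $[s_1,t_1],\dots,[s_N,t_N]$, listed from left to right, with clusters $C_1,\dots,C_N$. By minimality, and because the clusters are disjoint,
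\begin{align}\label{eq:times}
0=s_1<s_2<t_1<s_3<t_2<\dots<s_N<t_{N-1}<t_N=|\omega|.
\end{align}
The vertices $y_j=\omega_{s_j}$ and $z_j=\omega_{t_j}$ of $C_j$ form a lace. Indeed, for $N\ge2$, consecutive vertices in \eqref{eq:lace} belong to different clusters, and $y_N\ne x$ because $\omega$ visits $x$ only at its end. The times \eqref{eq:times} cut $\omega$ into $2N-1$ pieces, one for each line.

If $o\cn x$ through $A$, then $\omega$ visits some $a\in A$. Its last visit to $a$ lies in a piece $i$, where each piece but the last is taken without its final time. Then $a\ne p_i$ unless $i=2N-1$.

Now take a union bound over $a$, the lace and $i$. By \eqref{eq:bk} and Lemma~\ref{lmm:arc}, the pairs $\{y_j,z_j\}$ lie in $N$ distinct clusters with probability at most $\prod_j\psi(z_j-y_j)$, uniformly in the moves. By \eqref{eq:chain}, the integral over the moves then produces the lines, with $a$ on line $i$. This proves Theorem~\ref{thm:3}.\qed

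\subsection{Proof of Theorem~\ref{thm:4}}
We keep the construction of Step~3. Since $o\cn y$ in the total current, the cluster of $y$ meets $\omega$. There are three cases.
\begin{enumerate}
\item[(a)] The vertex $y$ lies in some $C_j$. We mark $y$ on arc $j$, and mark $a\in A$ on a line as before.
\item[(b)] The vertex $y$ lies in no $C_j$, but some $C_j$ contains a vertex $a\in A$. We mark $a$ on arc $j$. We also choose a vertex $y'$ of $\omega$ in the cluster of $y$, and mark it on a line.
\item[(c)] Neither $y$ nor any vertex of $A$ lies in $\bigcup_jC_j$. We mark $y'$ on a line as in (b), say on line $i$. Since $C_1$ avoids $A$, it cannot connect $o$ to $x$, so $N\ge2$. The even pieces of $\omega$ join $C_j$ to $C_{j+1}$ for every $j<N$. The odd pieces join $C_j$ to $C_{j+2}$ for every $j\le N-2$, and also $C_{N-1}$ to $C_N$. Thus the pieces of either parity, together with the clusters, connect $o$ to $x$, and so they meet $A$. We mark $a\in A$ on a line whose parity is opposite to that of $i$.
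\end{enumerate}
In (b) and (c), the marks placed on lines lie outside $\bigcup_jC_j$, so they differ from every $p_i$. The cluster containing $\{y,y'\}$ is distinct from $C_1,\dots,C_N$ and contributes the factor $\psi(y-y')$ in \eqref{eq:bk}. The union bound, Lemma~\ref{lmm:arc} and \eqref{eq:chain} now turn the three cases into the three terms of Theorem~\ref{thm:4}.\qed

\section{Application to the spread-out model}\label{s:appl}
For the spread-out model of range $L$, the bootstrap hypothesis in \cite[Section~5]{s22} gives
\begin{align}\label{eq:hyp}
G(x)\le g_L(x):=2\theta\,(|x|\vee L)^{2-d}\quad(x\ne o),\qquad\theta=O(L^{-2}).
\end{align}
Let $\bar G=\delta+g_L$. Theorems~\ref{thm:1} and \ref{thm:2} immediately yield the required estimates on $\pi^{(0)}$ and $\tilde\pi^{(0)}$. The other two are as follows.

\begin{shaded}
\begin{cor}\label{cor:so}
Assume \eqref{eq:hyp} and $d>4$. There is an $M=M(d)<\infty$ such that, for all large $L$ and $x\ne o$,
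\begin{align}
\Theta'_{o,x;A}&\le M\sum_{a\in A}\bar G(x)^2\,\bar G(a)\,\bar G(x-a),\\
\Theta''_{o,x,y;A}&\le M\sum_{a\in A}\bar G(x)\,\bar G(a)\,\bar G(x-a)\,\bar G(y)\,\bar G(x-y).
\end{align}
\end{cor}
\end{shaded}

\begin{proof}
We eliminate the vertices of degree four, as in \cite[Section~5.1]{s22}. Let $c=8\cdot4^{d-2}$ and $h=\delta+2c\,g_L$. Since $d>4$, both $g_L(o)$ and $\|g_L\|_2^2$ are $O(L^{-d})$, so $\|h\|_2^2\le2$ for large $L$. One of $|p-w|$ and $|w-q|$ is at least $|p-q|/2$, whence
\[
h(p-w)\,h(w-q)\le2^{d-2}\,h(p-q)\big(h(p-w)+h(w-q)\big).
\]
By the Cauchy--Schwarz inequality,
\begin{align}\label{eq:cross}
\sum_wh(p-w)\,h(w-q)\,h(r-w)\,h(w-s)\le c\,h(p-q)\,h(r-s).
\end{align}
We have $G\le h$ everywhere, and $G\le h/(2c)$ away from $o$. Repeated use of \eqref{eq:cross} gives
\begin{gather*}
\psi\le2h^2,\qquad\Phi(u,v,w)\le24c^4\,h(u-v)\,h(v-w)\,h(w-u),\\
\sum_{y'}G(y'-p)\,G(q-y')\,\psi(y-y')\le2c\,h(y-p)\,h(q-y).
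\end{gather*}
At least $2N-3$ lines of a diagram with $N$ arcs are unmarked. Up to a constant, the diagram is therefore at most $2^N(2c)^{-2N}$ times a product of factors $h$, in which each arc is a pair of parallel links and a mark subdivides one link.

This product splits into three strands from $o$ to $x$. The first is $y_1,z_1,y_2,z_2,\dots,y_N,z_N$, which uses the even lines and one link of each arc. The other two are $y_1,z_1,y_3,z_3,\dots$ and $y_1,y_2,z_2,y_4,z_4,\dots$. They share out the odd lines and the remaining links, and the last line completes one of them. Two marks can always be put on different strands: a marked arc offers two strands, and lines of opposite parity belong to different strands.

Each of the $2N-2$ summed vertices lies on exactly two strands, and \eqref{eq:cross} removes it from both at the cost of a factor $c$. What remains is the asserted product, with $h\le2c\,\bar G$ in place of $\bar G$ and a coefficient $O(2^{-N})$. There are $O(N^2)$ positions for the marks, so the sum over $N$ converges.
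\end{proof}

These four estimates are the ones from which \cite[Sections~5.2--5.3]{s22} deduces the decay of the expansion coefficients of all orders. That deduction applies without change.

\end{document}
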